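\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Triangles in Arrangements of Pseudo-Lines,\\ Approaching or Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner, Pilz, and Schnider proved that a simple arrangement of red
and blue approaching pseudo-lines has a triangular cell with sides of
both colors. Whether this holds for all simple arrangements of
pseudo-lines is a problem going back to Bj\"orner, Las Vergnas,
Sturmfels, White, and Ziegler (1993). We answer it in the negative,
in both the Euclidean and the projective plane:
\begin{itemize}
\item For all $r\ge126$ and $b\ge21$, there is a simple arrangement of
  $r$ red and $b$ blue pseudo-lines without a bichromatic triangle.
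\item For every $n$, there is a simple arrangement of $n$ pseudo-lines
  such that each component of its triangle--pseudo-line incidence graph
  contains at most $146$ pseudo-lines. This is optimal up to the value
  of the constant.
\end{itemize}
Felsner, Pilz, and Schnider also conjectured that a non-trivial
arrangement of $n$ approaching pseudo-lines has at least $n-2$
triangles. We show that this fails for every $n\ge9$, by constructing
such arrangements with exactly $\lceil 6(n-2)/7\rceil$ triangles.
All constructions can be checked by hand.
\end{abstract}

\section{Introduction}

The triangular cells of a simple arrangement of pseudo-lines are the
places where it can be changed locally. Their number and their
distribution are therefore among the first things one would like to
understand. For straight lines, much can be learned by translating some
of the lines and waiting for a cell to collapse. This paper is about
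two statements that are obtained in this way, and about how far they
extend beyond lines.

The first one concerns colors. If the lines of a simple arrangement of
at least three lines are colored red and blue, with both colors
present, then some triangle is \emph{bichromatic}, i.e., it has a side
of each color. The following extension goes back to Bj\"orner et
al.~\cite[pp.~278, 280]{om}; see~\cite{akl} for a recent account.
\begin{quote}
\textbf{Bichromatic triangle conjecture.} Every simple red-blue
arrangement of at least three pseudo-lines in which both colors occur
has a bichromatic triangle.
\end{quote}
Equivalently, the \emph{incidence graph}, which joins each triangle to
the three pseudo-lines bounding it, is always connected. The original
form of this conjecture concerns the projective plane. It is weaker,
since additional triangles are available there.

Felsner, Pilz, and Schnider~\cite{fps} isolated the property of lines
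on which the translation argument rests. An arrangement of graphs of
continuous functions $f_1,\dots,f_n\colon\mathbb R\to\mathbb R$ is
\emph{approaching} if $f_i-f_j$ is decreasing and surjective whenever
$i<j$, and \emph{strictly approaching} if these differences are
strictly decreasing. They proved the bichromatic triangle conjecture
for approaching arrangements~\cite[Theorem~3]{fps}.

The second statement is Shannon's theorem~\cite{shannon} that an
arrangement of $n$ pairwise crossing lines has at least $n-2$
triangles, provided that it is \emph{non-trivial}, i.e., not all the
lines pass through one point. It is conjectured
in~\cite[Conjecture~1]{fps} that the same bound holds for approaching
arrangements.

We disprove both conjectures. For the first one, the idea is to shield
each blue pseudo-line by red pseudo-lines that run alongside it. The
difficulty is that these have to cross the blue pseudo-line somewhere,
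and such a crossing tends to produce a bichromatic triangle. In
Section~\ref{sec:cables}, we show that this can be avoided next to a
small blue triangle. In Section~\ref{sec:bichromatic}, we assemble
$63$ of these local configurations into a counterexample with $147$
pseudo-lines. We then iterate the construction to break the incidence
graph into components of bounded size. Section~\ref{sec:few}, which is
independent of the two preceding ones, contains approaching
arrangements with about $6n/7$ triangles.

We use the following terminology. An \emph{arrangement of
pseudo-lines} is a finite family of simple curves in the plane, each
going to infinity at both ends, any two of which have exactly one
common point and cross there. It is \emph{simple} if no point lies on
three of the curves. For every choice of an unbounded cell, there is an
isomorphic arrangement of $x$-monotone curves in which this cell is the
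top cell~\cite{goodman,fw}. The \emph{first} and the \emph{last}
pseudo-line of an $x$-monotone arrangement are the highest and the
lowest one at left infinity. A \emph{triangle} is a bounded cell with
three edges, and a \emph{wedge} is an unbounded cell with exactly one
vertex. Three pseudo-lines bound a triangle if and only if, on each of
them, the crossings with the other two are distinct consecutive
vertices.

Joining the two ends of each pseudo-line at infinity gives the
\emph{projective closure} of an arrangement; the line at infinity is
not added to it. Its cells with three edges are the \emph{projective
triangles}, and they include all the triangles. We call a simple
arrangement of colored pseudo-lines \emph{pure} if all its projective
triangles are monochromatic.

\paragraph{Related work.}
The work closest to ours is that of Alves Radtke, Keszegh, and
Lauff~\cite{akl}. They show that every simple red-blue arrangement has
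a bichromatic triangle or a bichromatic quadrangle. They also prove
that there is a bichromatic triangle if one color is used at most five
times, which was implicit in~\cite{flip}, or if each color forms an
interval in the order at infinity, a result they attribute to Felsner.
In particular, a counterexample has at least twelve pseudo-lines.

Felsner and Kriegel~\cite{fk} proved that simple arrangements of $n$
pseudo-lines have at least $n-2$ triangles. For non-trivial
arrangements with $n\ge6$ they proved the lower bound $2n/3$, and they
gave examples with $3k$ pseudo-lines and $2k$ triangles. The building
block in Section~\ref{sec:few} is modelled on their example with nine
pseudo-lines. What we add is an approaching realization that can be
iterated. The line arrangement underlying
Section~\ref{sec:bichromatic} is of a classical kind, known from the
orchard problem~\cite{bgs} and from the work of F\"uredi and
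Pal\'asti~\cite{fp}. Replacing a pseudo-line by a thin bundle is a
standard device as well.

\section{Manipulating cables}\label{sec:cables}

A \emph{cable} consists of seven curves, its \emph{strands}, that run
side by side. Looking in the direction of travel, we number their
\emph{positions} $1,\dots,7$ from left to right. The strand in
position~$4$ is blue and the other six are red.

Cables will meet in junctions. A \emph{junction} is a closed
topological disc together with finitely many red and blue arcs that
traverse it. Any two arcs are disjoint or meet in a single interior
point, where they cross, and no three arcs have a common point. A
junction is \emph{safe} if the following conditions hold.
\begin{enumerate}
\item[(S1)] If an arc $s$ crosses a blue arc in a point $p$, then $s$
  has further crossings in the junction on both sides of $p$.
\item[(S2)] If a cell of the junction is a triangle bounded by three
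  arcs and one of them is blue, then all three are blue.
\end{enumerate}
For example, two cables that cross in a $7\times7$ grid form a safe
junction. The point of (S1) is that it makes the search for bichromatic
triangles local.

\begin{lemma}\label{lem:local}
Let $A$ be a simple red-blue arrangement. Suppose that all crossings on
blue pseudo-lines are covered by pairwise disjoint discs, that each
pseudo-line meets each disc in at most one arc, and that $A$ induces a
safe junction in each disc. Then $A$ is pure, and no wedge of $A$ has a
blue side.
\end{lemma}
\begin{proof}
Let $T$ be a projective triangle with sides on $\ell$, $s$, and $t$,
where $\ell$ is blue. The vertex $\ell\cap s$ lies in one of the discs,
say $J$. By (S1), both edges of $s$ at this vertex are contained in
$J$. Hence so is the side of $T$ on $s$, including the vertex
$s\cap t$. In the same way, the side of $T$ on $t$ is contained in one
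of the discs. This disc contains $s\cap t$, so it is again $J$.

The points $\ell\cap s$ and $\ell\cap t$ cut the closed curve $\ell$
into two parts, one of which lies in $J$. If the third side of $T$ were
the other part, then the boundary of $T$ would be homotopic to $\ell$,
which is not contractible. Thus $T$ is a cell of the junction, and it
is monochromatic by (S2).

Finally, (S1) shows that a crossing with a blue pseudo-line is never
the first or last vertex of a pseudo-line. So no wedge has a blue side.
\end{proof}

In a grid, the strands of a cable do not cross each other. The next
lemma provides a junction in which two red strands cross the blue
strand of their own cable. We call this junction the \emph{switch}.

\begin{lemma}\label{lem:switch}
There is a safe junction formed by three cables with the following
properties.
\begin{enumerate}
\item[(i)] The ends of the cables form six consecutive groups on the
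  boundary, the two ends of each cable being opposite. Any two strands
  of different cables cross.
\item[(ii)] In two of the cables, the strands are pairwise disjoint.
\item[(iii)] In the third cable, called \emph{active}, the strands in
  positions $3$ and $6$ trade places. They cross each other, and each
  of them crosses the strands in positions $4$ and $5$. There are no
  other crossings within this cable.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.19]
\begin{scope}
\clip (-26,-24) rectangle (26,13);
\fill[blue!35] (-1,0)--(1,0)--(0,1)--cycle;
\foreach \k in {2,3,4,-20,-21,-22}{
  \draw[red] (-30,\k-30)--(30,\k+30);
  \draw[red] (-30,\k+30)--(30,\k-30);}
\draw[red] (-30,-1)--(30,-1) (-30,-10)--(30,20) (-30,20)--(30,-10);
\draw[blue,thick] (-30,0)--(30,0) (-30,-29)--(30,31) (-30,31)--(30,-29);
\end{scope}
\node[right] at (26,0.7) {$H_0$};
\node[right] at (26,-1.8) {$H_{-1}$};
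\node[right] at (26,-8) {$D$};
\node[left] at (-26,-8) {$U$};
\node[above] at (12.8,13) {$P_1$};
\node[above] at (-12.8,13) {$Q_1$};
\node[right] at (26,6.8) {$P_{-20}$};
\node[left] at (-26,6.8) {$Q_{-20}$};
\end{tikzpicture}
\caption{The central part of the switch; the blue strands are bold.
The strands $H_{51}$, $H_{50}$, and $H_{-50}$ pass outside the picture.}
\label{fig:switch}
\end{figure}

\begin{proof}
The disc is the rectangle $[-80,80]\times[-110,110]$, and the arcs are
its intersections with the following $21$ lines; see
Figure~\ref{fig:switch}.
\begin{align*}
&P_k\colon y=k+x,\qquad Q_k\colon y=k-x,
   && k\in K=\{4,3,2,1,-20,-21,-22\},\\
&H_k\colon y=k, && k\in\{51,50,0,-1,-50\},\\
&U\colon y=5+x/2,\qquad D\colon y=5-x/2.
\end{align*}
The $P_k$ form one cable, the $Q_k$ form another, and the remaining
seven segments form the active cable, which is directed to the right.
The blue strands are $P_1$, $Q_1$, and $H_0$. The reflection
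$x\mapsto-x$ is a symmetry; it exchanges $P_k$ with $Q_k$ and $U$ with
$D$. From top to bottom, the left side of the rectangle meets the
$Q_k$, then
\[
H_{51},\ H_{50},\ D,\ H_0,\ H_{-1},\ U,\ H_{-50},
\]
and then the $P_k$. Together with the symmetry, this gives (i)--(iii).

We check that no three segments are concurrent. The crossing of $P_i$
and $Q_j$ is $((j-i)/2,(i+j)/2)$. It satisfies either $|x|\le3/2$ and
$1\le y\le4$, or $|x|\le13$ and $-22\le y\le-8$. So it lies below $U$
and $D$ and on none of the $H_k$. The crossings within the active cable
are the five distinct points $(0,5)$, $(\pm10,0)$, and $(\pm12,-1)$.
There, $y\pm x$ takes the values $5$, $\pm10$, $11$, and $-13$, none of
which is in $K$.

For (S1), note that the two outermost strands of each cable are
parallel to its blue strand and lie on different sides of it. A segment
of another cable crosses both, so it crosses the blue strand in
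between. The only other crossings with a blue strand are those of $U$
and $D$ with $H_0$. The segment $U$ crosses $H_{-1}$, $H_0$, and $D$ in
this order, and the case of $D$ is symmetric.

For (S2), it suffices by symmetry to consider triangles with a side on
$H_0$ or $P_1$. From left to right, the crossings on these two segments
are as follows.
\begin{align*}
H_0\colon\ &Q_{-22},Q_{-21},Q_{-20},U,P_4,P_3,P_2,P_1,
  Q_1,Q_2,Q_3,Q_4,D,P_{-20},P_{-21},P_{-22}\\
P_1\colon\ &H_{-50},Q_{-22},Q_{-21},Q_{-20},H_{-1},H_0,
  Q_1,Q_2,Q_3,Q_4,D,U,H_{50},H_{51}
\end{align*}
The other two sides of a triangular cell are neighbors in the
respective list, and they cross in the rectangle. This excludes the
parallel pairs and the pair $U,H_{50}$. The triple $H_0,P_1,Q_1$ bounds
a blue triangular cell. Up to symmetry, six candidates remain. None of
them is a cell, because the segment in the last column separates the
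listed vertex from the other two vertices.
\[
\begin{array}{c|c|c|c}
\text{blue side}&\text{other sides}&\text{their crossing}&\text{cut by}\\\hline
H_0&Q_{-20},\ U&(-50/3,-10/3)&H_{-1}\\
H_0&U,\ P_4&(2,6)&Q_1\\
P_1&H_{-50},\ Q_{-22}&(28,-50)&P_{-20}\\
P_1&Q_{-20},\ H_{-1}&(-19,-1)&P_2\\
P_1&Q_4,\ D&(-2,6)&P_2\\
P_1&D,\ U&(0,5)&P_2
\end{array}
\]
This proves (S2).
\end{proof}

Reflecting the switch in the $x$-axis gives the \emph{mirrored switch},
in which the strands in positions $2$ and $5$ of the active cable trade
places. Between two junctions, we may also let two red strands in
adjacent positions cross. We call this a \emph{red exchange}.

\begin{lemma}\label{lem:twist}
Suppose that a cable is active in a switch, then in a mirrored switch,
and then in another switch. Red exchanges can be inserted after these
three junctions so that any two strands of the cable cross exactly
once.
\end{lemma}
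\begin{proof}
Name the strands by their initial positions and proceed as follows.
\[
\begin{array}{l|c|l}
\text{step}&\text{resulting order}&\text{pairs that cross}\\\hline
\text{start}&1\,2\,3\,\mathbf4\,5\,6\,7&\\
\text{switch}&1\,2\,6\,\mathbf4\,5\,3\,7&34,\ 35,\ 36,\ 46,\ 56\\
\text{two red exchanges}&6\,1\,2\,\mathbf4\,5\,3\,7&26,\ 16\\
\text{mirrored switch}&6\,5\,2\,\mathbf4\,1\,3\,7&12,\ 14,\ 15,\ 25,\ 45\\
\text{two red exchanges}&6\,5\,2\,\mathbf4\,3\,7\,1&13,\ 17\\
\text{switch}&6\,5\,7\,\mathbf4\,3\,2\,1&23,\ 24,\ 27,\ 37,\ 47\\
\text{two red exchanges}&7\,6\,5\,\mathbf4\,3\,2\,1&57,\ 67
\end{array}
\]
Each of the $21$ pairs occurs exactly once.
\end{proof}

\section{Arrangements without bichromatic triangles}
\label{sec:bichromatic}

A switch needs three cables and serves only one of them, while each
cable has to be served three times. We therefore route the cables along
a line arrangement with many triple points.

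\begin{lemma}\label{lem:base}
There are $21$ lines, no two parallel and no four concurrent, whose
triple points can each be assigned to one of the lines through it so
that every line receives exactly three points.
\end{lemma}
\begin{proof}
Identify the plane with $\mathbb C$. For $|z|=1$, let
\[
L_z=\{w\in\mathbb C: z^3-wz^2+\bar wz-1=0\}.
\]
With $z=e^{2i\alpha}$, the equation reads
$\operatorname{Im}(we^{i\alpha})=\sin3\alpha$. So $L_z$ is a line, and
different values of $z$ give different directions. For fixed $w$, the
equation is a cubic in $z$ whose roots have product $1$. Hence no four
of the lines are concurrent, and the parameters of three concurrent
lines have product $1$. Conversely, let $z,z',z''$ have modulus $1$ and
product $1$. Then $w=z+z'+z''$ satisfies $\bar w=zz'+zz''+z'z''$, so it
lies on all three lines.

Take the lines with parameters $z_j=\exp(2\pi i(3j-1)/63)$, where
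$j\in\mathbb Z_{21}$. Three distinct indices $j,k,l$ give a triple
point if and only if $j+k+l\equiv1\pmod{21}$. For fixed $j$, this
congruence has $21$ solutions $(k,l)$. Each of the conditions $k=l$,
$k=j$, and $l=j$ holds for exactly one of them, and these three
solutions are distinct since $3j\not\equiv1$. Thus every line contains
$18/2=9$ triple points, and there are $63$ in total.

Any $s$ of the lines together contain at least $9s/3=3s$ triple points.
Hall's theorem, applied to three copies of each line, gives the
assignment.
\end{proof}

A bounded edge of a simple colored arrangement is a
\emph{$\gamma$-edge} if its pseudo-line and the two pseudo-lines that
cross it at its endpoints all have color $\gamma$.

\begin{lemma}\label{lem:147}
There is a pure $x$-monotone arrangement $A^*$ of $126$ red and $21$
blue pseudo-lines. Its first and last pseudo-line are red, as are the
sides of all its wedges, and it has a $\gamma$-edge for both colors
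$\gamma$.
\end{lemma}
\begin{proof}
Direct the lines of Lemma~\ref{lem:base} arbitrarily. Choose small
disjoint discs around the vertices of their arrangement, and thin
disjoint corridors along the remaining parts of the edges, including
the unbounded ones. We replace each line by a cable that runs through
its discs and corridors.

Into the disc of a double point we put a $7\times7$ grid. Into the disc
of a triple point assigned to the line $L$ we put a homeomorphic copy
of the switch, with the active cable following $L$ in its direction.
By Lemma~\ref{lem:switch}(i), the other two cables can be attached to
the corridors of the other two lines. The same is true for the mirrored
switch. At the three points assigned to $L$ we use, in this order, a
switch, a mirrored switch, and a switch. In each corridor we connect
the strands by position, inserting the red exchanges of
Lemma~\ref{lem:twist} directly after the three junctions in which the
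cable is active. The colors match, because the blue strand is the
middle one in every group of seven ends.

Two strands of different cables cross exactly once, namely in the disc
where their lines meet. A cable keeps its order in each junction in
which it is not active. So two strands of the same cable cross exactly
once by Lemma~\ref{lem:twist}. We have obtained a simple arrangement of
$21\cdot7=147$ pseudo-lines. By Lemma~\ref{lem:local}, it is pure and
its wedges have red sides.

Pass to an $x$-monotone drawing whose top cell is an unbounded cell
between two cables. Then the first and the last pseudo-line are
outermost strands at infinity, so they are red. In any switch, a side
of the blue triangle and the edge of $P_4$ between $Q_3$ and $Q_4$ are
$\gamma$-edges for the two colors.
\end{proof}

This already is a counterexample. To obtain more, we substitute one
arrangement for a pseudo-line of another.

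\begin{lemma}\label{lem:substitute}
Let $A$ be a pure arrangement with a $\gamma$-edge $e$ on the
pseudo-line $\ell$. Let $B$ be a pure $x$-monotone arrangement of at
least two pseudo-lines in which the first pseudo-line, the last
pseudo-line, and the sides of all wedges have color $\gamma$. Then
$\ell$ can be replaced by a copy of $B$ so that the resulting
arrangement is pure. It has a $\gamma'$-edge for every color $\gamma'$
for which $A$ or $B$ has one.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the pseudo-lines that cross $\ell$ at the ends of
$e$. Draw $B$ in a thin neighborhood of $\ell$, with all its crossings
between $p$ and $q$. The result is a simple arrangement. We go through
the cells of its projective closure. Call the region between the upper
and the lower envelope of $B$ the \emph{bundle}.

A cell outside the bundle comes from a cell of $A$. If that cell has
the side $e$, then $e$ is replaced by at least two sides, and the new
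cell is not a triangle. Any other side on $\ell$ is replaced by a single
side on the first or last pseudo-line of $B$, so it keeps its color.
Hence all projective triangles outside the bundle are monochromatic.

A cell in the bundle along an edge of $\ell$ other than $e$ is a
quadrangle. A cell in the bundle along $e$ is either a bounded cell of
$B$, or an unbounded cell of $B$ that is cut off by $p$ or by $q$.
Triangles of the first kind are monochromatic since $B$ is pure. A
triangle of the second kind comes from a wedge, so its three sides have
color $\gamma$.

The leftmost crossing of $B$ gives a triangle of the second kind, and
hence a $\gamma$-edge. For $\gamma'\ne\gamma$, the $\gamma'$-edges of
$A$ and $B$ are not affected.
\end{proof}

In particular, $B$ may consist of two crossing pseudo-lines of color
$\gamma$. We refer to this as \emph{doubling}; it enlarges the color
class $\gamma$ by one.

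\begin{theorem}\label{thm:main}
For all $r\ge126$ and $b\ge21$, there is a simple arrangement of $r$
red and $b$ blue pseudo-lines such that neither the arrangement nor its
projective closure has a bichromatic triangle.
\end{theorem}
\begin{proof}
Start with $A^*$, and apply $r-126$ red and $b-21$ blue doublings.
\end{proof}

So the hypothesis of being approaching cannot be dropped
from~\cite[Theorem~3]{fps}. Combining the two theorems gives an
obstruction that does not depend on the choice of the line at infinity
or of the vertical direction.

\begin{cor}
For every $n\ge147$, there is a simple projective arrangement of $n$
pseudo-lines that is not isomorphic to the projective closure of any
approaching arrangement.
\end{cor}

One might still hope that the incidence graph has few components, or at
least one large component. Neither is the case.

\begin{theorem}\label{thm:components}
For every $n\ge3$, there is a pure arrangement of $n$ pseudo-lines with
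$\lceil n/146\rceil$ colors, each of which is used at most $146$ times.
In particular, every component of its Euclidean or projective incidence
graph contains at most $146$ pseudo-lines.
\end{theorem}
\begin{proof}
Let $k=\lceil n/146\rceil$. For $k=1$ there is nothing to prove. Let
$A_2$ be $A^*$ with red and blue renamed to $1$ and $2$. For $j\ge2$,
obtain $A_{j+1}$ from $A_j$ by Lemma~\ref{lem:substitute} with
$\gamma=j$, where $B$ is a copy of $A^*$ with red and blue renamed to
$j$ and $j+1$. By Lemmas~\ref{lem:147} and~\ref{lem:substitute}, each
$A_j$ is pure and has a $\gamma$-edge for each of its colors.

In $A_k$, color $1$ is used $126$ times, color $k$ is used $21$ times,
and every other color is used $21-1+126=146$ times. This makes
$146(k-1)+1$ pseudo-lines, so between $0$ and $145$ are missing. We add
them by at most $20$ doublings in color $1$ and at most $125$ doublings
in color $k$. Since the result is pure, the pseudo-lines in a component
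of its incidence graph all have the same color.
\end{proof}

A color class of at most five pseudo-lines forces a bichromatic
triangle~\cite{akl}. So for $n\ge6$, every component of the incidence
graph of a simple arrangement contains at least six pseudo-lines, and
Theorem~\ref{thm:components} is tight up to a constant factor.

\begin{cor}
For $n\ge6$, the maximum number of components of the incidence graph of
a simple arrangement of $n$ pseudo-lines lies between $n/146$ and
$n/6$.
\end{cor}

\section{Approaching arrangements with few triangles}\label{sec:few}

We now turn to the number of triangles in approaching arrangements that
need not be simple. Call an arrangement \emph{tame} if it consists of
the graphs of continuous piecewise linear functions $f_1,\dots,f_n$,
each with finitely many pieces, such that every piece of $f_i-f_j$ has
negative slope whenever $i<j$. Tame arrangements are strictly
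approaching.

\begin{lemma}\label{lem:block}
There is a tame arrangement $G$ of eight pseudo-lines that, together
with the vertical line $v\colon x=10$, forms an arrangement with
exactly six triangles. One vertex of $G$ lies on three pseudo-lines,
all others lie on two, and none lies on $v$.
\end{lemma}
\begin{proof}
Let $C(x)=\min\{18-x,\,-10x\}$; this function has its only bend at
$x=-2$. For a small $\delta>0$, let $G$ consist of the graphs of
\begin{align*}
a_+&=11, & a_-&=-8+\delta x, & a_0&=2\delta x,\\
b_+&=x+13, & b_-&=x-9+\delta x, & b_0&=x+2\delta x,\\
&& c_-&=C(x)-32+\delta x, & c_0&=C(x)+2\delta x.
\end{align*}
On both sides of the bend, the slopes strictly increase in the order
$c_-,c_0,a_+,a_-,a_0,b_+,b_-,b_0$. Hence $G$ is tame. The pseudo-lines
$a_0$, $b_0$, and $c_0$ pass through the origin. As $\delta\to0$, the
$x$-coordinates of the crossings of pseudo-lines with different letters
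tend to the following values.
\[
\begin{array}{c|ccccc}
 &b_+&b_0&b_-&c_0&c_-\\\hline
a_+&-2&11&20&-11/10&-25\\
a_0&-13&0&9&0&-14\\
a_-&-21&-8&1&4/5&-6\\
c_0&-13/11&0&9/11&&\\
c_-&-27/2&-7&-5/2&&
\end{array}
\]
The pairs $a_0a_-$, $a_0a_+$, $a_-a_+$ cross at $-8/\delta$,
$11/(2\delta)$, $19/\delta$. The pairs $b_0b_-$, $b_0b_+$, $b_-b_+$
cross at $-9/\delta$, $13/(2\delta)$, $22/\delta$, and $c_0c_-$ crosses
at $-32/\delta$. For small $\delta$, the crossings therefore appear in
the following orders, where $v$ is read from top to bottom.
\[
\begin{array}{r@{\colon\quad}l}
a_0&a_-,\ c_-,\ b_+,\ \{b_0,c_0\},\ b_-,\ v,\ a_+\\
b_0&b_-,\ a_-,\ c_-,\ \{a_0,c_0\},\ v,\ a_+,\ b_+\\
c_0&c_-,\ b_+,\ a_+,\ \{a_0,b_0\},\ a_-,\ b_-,\ v\\[3pt]
a_+&c_-,\ b_+,\ c_0,\ v,\ b_0,\ b_-,\ a_0,\ a_-\\
b_+&a_-,\ c_-,\ a_0,\ a_+,\ c_0,\ v,\ b_0,\ b_-\\
v&b_+,\ a_+,\ b_0,\ b_-,\ a_0,\ a_-,\ c_0,\ c_-\\
a_-&a_0,\ b_+,\ b_0,\ c_-,\ c_0,\ b_-,\ v,\ a_+\\
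b_-&b_0,\ c_-,\ c_0,\ a_-,\ a_0,\ v,\ a_+,\ b_+\\
c_-&c_0,\ a_+,\ a_0,\ b_+,\ b_0,\ a_-,\ b_-,\ v
\end{array}
\]
No two of $a_0,b_0,c_0$ are neighbors in one of the last six rows, so a
triangle has at most one side on these three pseudo-lines. Consider the
$42$ triples formed by the label of one of the last six rows and two
neighbors in that row. Every triangle occurs at least twice among them.
The only triples that are repeated are
\begin{gather*}
\{a_0,c_-,b_+\},\quad\{b_0,a_-,c_-\},\quad\{c_0,b_+,a_+\},\\
\{a_0,b_-,v\},\quad\{b_0,v,a_+\},\quad\{c_0,a_-,b_-\}.
\end{gather*}
The first three rows confirm that these six are triangles.
\end{proof}

Since $v$ is vertical, we can stretch a neighborhood of $v$
horizontally and let all the pseudo-lines of another arrangement take
over its role.

\begin{lemma}\label{lem:step}
Let $A$ be a tame arrangement with $n\ge2$ pseudo-lines and $t$
triangles, and let $\ell$ be a pseudo-line of $A$ that passes through
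no crossing of two others. Then there is a tame arrangement with $n+7$
pseudo-lines and $t+6$ triangles that again has such a pseudo-line.
\end{lemma}
\begin{proof}
Let $\ell$ be the graph of $f$, and let $g_1,\dots,g_8$ be the
functions of $G$. Choose $M$ such that all vertices of $A$ lie in the
slab $|x|<M$. Then choose $\eta>0$ such that no vertex of $G$ satisfies
$|x-10|\le\eta M$. Replace $f$ by the eight functions
\[
h_i(x)=f(x)+\varepsilon\,g_i(10+\eta x),
\]
where $\varepsilon>0$ is small. The slopes of the $h_i$ are ordered as
those of the $g_i$, and they tend uniformly to the slope of $f$ as
$\varepsilon\to0$. Since there are only finitely many pieces, the new
arrangement is tame.

As before, call the region between the two envelopes of the $h_i$ the
bundle. For small $\varepsilon$, each old pseudo-line crosses all the
$h_i$ close to the point where it crossed $\ell$. These points are
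distinct. So the old pseudo-lines traverse the bundle one after the
other, and they do so within the slab, where the $h_i$ are pairwise
disjoint.

The bounded cells outside the bundle correspond to the bounded cells of
$A$ and have the same numbers of edges. They contribute $t$ triangles.
The cells of the bundle between two consecutive old pseudo-lines are
quadrangles. The part of the bundle before the first old pseudo-line is
subdivided like the region between the envelopes of $G$ to the left of
$v$. Likewise, the part after the last old pseudo-line is subdivided
like that region to the right of $v$. All bounded cells of $G\cup\{v\}$
lie between the envelopes of $G$, so the two parts together contribute
exactly six triangles.

The copy of $a_+$ passes through no crossing of two other pseudo-lines.
\end{proof}

\begin{theorem}\label{thm:few}
For every $n\ge3$, there is a non-trivial arrangement of $n$ strictly
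approaching pseudo-lines with exactly
\[
n-2-\left\lfloor\frac{n-2}{7}\right\rfloor
=\left\lceil\frac{6(n-2)}{7}\right\rceil
\]
triangles. For $n\ge9$, this is less than $n-2$.
\end{theorem}
\begin{proof}
Let $k=\lfloor(n-2)/7\rfloor$ and $m=n-7k$, so $m\ge2$. The lines
$y=2ix-i^2$ for $i=1,\dots,m$ form a simple tame arrangement. Lines $i$
and $j$ cross at $x=(i+j)/2$, so each line meets the others in the
order of their indices. Hence the triangles are given by the $m-2$
triples of consecutive indices. Applying Lemma~\ref{lem:step} $k$ times
yields $n$ pseudo-lines and $m-2+6k=n-2-k$ triangles. As this number is
positive, the arrangement is non-trivial.
\end{proof}

For $n=9$ we get six triangles. By the bound of Felsner and
Kriegel~\cite{fk}, no non-trivial arrangement of nine pseudo-lines has
fewer.

\section{Conclusion}

The two properties of line arrangements considered here are lost at
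different stages. Bichromatic triangles persist in approaching
arrangements, but in general simple arrangements the incidence graph
can fall apart into pieces of constant size. The lower bound of $n-2$
triangles for non-simple arrangements already fails for approaching
pseudo-lines, and it does so by a linear term.

Some constants remain undetermined. The smallest counterexample to the
bichromatic triangle conjecture has between $12$ and $147$
pseudo-lines, and the smallest possible color class in a counterexample
has between $6$ and $21$. For $n\ge6$, the minimum number of triangles
in a non-trivial approaching arrangement lies between $2n/3$ and
$\lceil6(n-2)/7\rceil$. We do not know whether the lower bound can be
attained asymptotically.

\end{document}
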